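\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Ai{\mathrm{Ai}}
\def\fp{\mathrm{fp}\!\int_0^\infty}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\tr{\mathrm{tr}}
\def\one{\mathbf{1}}
\def\BR{\mathbb{R}}
\def\CA{{\cal A}}
\def\CN{{\cal N}}
\def\CP{{\cal P}}
\def\CR{{\cal R}}

\begin{document}

\title{The Supersymmetric R\'enyi Entropy of a Wilson Loop\\ to All Orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wilson loop shifts the supersymmetric R\'enyi entropy of an M2-brane theory by an amount which, at leading order in $N$, does not depend on the R\'enyi index $n$.
We determine the shift to all orders in $1/N$, for every $n>0$, in the $\CN=4$ $U(N)$ theory with one adjoint and $N_f\ge4$ fundamental hypermultiplets.
Starting from the localized matrix model, we prove that the loop is a ratio of Airy functions times an explicit product of double sine functions.
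The entropy depends on $n$ from order $N^0$ on.
The leading term agrees with a membrane in the charged topological AdS$_4$ black hole, and the remaining terms predict its quantum corrections.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how a Wilson loop changes the supersymmetric R\'enyi entropy of a superconformal theory on $N$ M2-branes.
The entropy is defined by the supersymmetric partition function on the $n$-fold cover of $S^3$ branched along a great circle.
This equals the partition function on the squashed sphere $S^3_b$ with $b=\sqrt n$ \cite{NY}.
A loop $W$ that links the branch circle adds to the entropy the amount \cite{LM,N}
\begin{align}\label{SW}
S_{W,n}=\frac{n\log\langle W\rangle_1-\log\langle W\rangle_n}{n-1}\ .
\end{align}
The gravity dual of the branched sphere is a charged topological AdS$_4$ black hole \cite{N,HRZ}.
Nishioka \cite{N} evaluated \eqref{SW} in the ABJM theory at leading order in $N$, both from the matrix model and from a string in this black hole.
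He found $\frac\pi2\sqrt{2N/k}$, independently of $n$.

Much more is now known on the round sphere, where the matrix model is a free Fermi gas \cite{MP}.
There the loop is a ratio of Airy functions \cite{KMSS}, and its prefactor is reproduced by a one-loop M2-brane \cite{GT,GN}; see \cite{BKTM} for two loops.
For general $b$ the gas interacts.
An Airy formula for its partition function is reviewed as a conjecture in \cite{Airy}.
It has been derived at special points where the gas is free again \cite{Hat}, and it follows from a proposed localization of M-theory \cite{BGGPS}.
For the loop at general $b$, the results we know of give the leading exponent \cite{N,FS,HM}, or require an imaginary mass that reduces the problem to the round sphere \cite{Thull}.

We obtain the whole $1/N$ expansion for the $\CN=4$ $U(N)$ theory with one adjoint and $N_f$ fundamental hypermultiplets, known as the ADHM theory.
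Its fundamental Wilson loop is finite for all $n$ exactly when $N_f\ge4$.
We prove that for every fixed $N_f\ge 4$ and every real $n>0$
\begin{align}\label{main}
\langle W\rangle_n=c_n\,
\frac{\Ai\left[C^{-1/3}(N-B-\sigma)\right]}{\Ai\left[C^{-1/3}(N-B)\right]}\,\left(1+O(N^{-\infty})\right)\ ,
\end{align}
where $O(N^{-\infty})$ is smaller than any power of $1/N$.
The parameters are
\begin{align}\label{BC}
C=\frac{32\,n^2}{\pi^2N_f(n+1)^4}\ ,\quad
B=-\frac{7N_f}{24}-\frac1{3N_f}+\frac{2(N_f^2+5)\,n}{3N_f(n+1)^2}\ ,\quad
\sigma=\frac{4n}{N_f(n+1)}\ ,
\end{align}
and the prefactor is made of double sine functions,
\begin{align}\label{cn}
c_n=\frac{S(n+1)}{S\!\left(\frac{n+1}2\right)S\!\left(\frac{n+1}4\right)^2}\ ,\qquad
S(z)=S_2\Big(z\,\Big|\,1,\frac{N_f(n+1)}4\Big)\ .
\end{align}
We do not assume the Airy conjecture.
The constants $B$ and $C$ come out of the calculation, and they agree with the conjectured ones in \cite{Airy}.

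The loop is dominated by the edge of the eigenvalue distribution, where the density is of order one and there is no small parameter.
Mirror symmetry turns it into a vortex loop \cite{AG} of a necklace quiver \cite{dB}.
The vortex loop is dominated by the center of the mirror distribution, where the density is of order $\sqrt N$.
There we solve the loop equations to all orders, adapting a standard method of random matrix theory \cite{Joh,BG}.
The estimates use the positivity of the mirror measure, so they do not cover Chern-Simons theories such as ABJM at level $k>1$.

Section \ref{ss:FT} contains the proof of \eqref{main} and the resulting entropy.
Section \ref{ss:grav} compares the result with the black hole.
We do not compute the quantum corrections on the gravity side.

\section{Supersymmetric R\'enyi entropy of a Wilson loop}\label{ss:FT}

We use the notation
\begin{align}
b=\sqrt n\ ,\quad Q=b+b^{-1}\ ,\quad \alpha=Q/4\ ,\quad \theta=2\pi\alpha\ ,\quad M=N_f\ ,\quad \kappa=M\alpha\ .
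\end{align}
The double sine function is the meromorphic continuation of
\begin{align}\label{S2}
S_2(z|\omega_1,\omega_2)=\exp\,\fp\frac{dt}{2t}\,
\frac{\sinh\left(z-\frac{\omega_1+\omega_2}2\right)t}{\sinh\frac{\omega_1t}2\,\sinh\frac{\omega_2t}2}\ ,
\qquad 0<\Re z<\omega_1+\omega_2\ ,
\end{align}
where ``fp'' means that the $1/t^2$ term at $t=0$ is subtracted from the integrand.
It is invariant under a common rescaling of its arguments.
It obeys $S_2(z)=2\sin(\pi z/\omega_2)\,S_2(z+\omega_1)$, $S_2(z)S_2(\omega_1+\omega_2-z)=1$ and $S_2(\omega_1)=\sqrt{\omega_2/\omega_1}$.

A pair of roots contributes $\Delta(x)=4\sinh(\pi bx)\sinh(\pi x/b)$ to the matrix model.
A hypermultiplet contributes $D(x)=1/[S_2(\alpha+ix)S_2(\alpha-ix)]$, with periods $(b,b^{-1})$.
Equivalently,
\begin{align}\label{ell}
\ell(x)\equiv-\log D(x)=-\fp dt\,J(t)\cos xt\ ,\qquad
J(t)=\frac{\sinh\alpha t}{t\sinh\frac{bt}2\,\sinh\frac t{2b}}\ .
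\end{align}
In the strip $|\Im x|<2\alpha$ the function $D$ has no zeros.
Its poles there are simple and lie at $\pm i(\alpha+j\omega)$, with $\omega=\min(b,b^{-1})$ and $j=0,1,\dots$.
As $\Re x\to\pm\infty$, $D(x)e^{\pm\theta x}$ tends to one exponentially fast.
This holds uniformly in horizontal strips, and locally uniformly for complex $b$ near the positive axis.
We also need $E(x)=1/D(x-i\alpha)$, which satisfies
\begin{align}\label{E}
E(x)E(-x)=\Delta(x)\ ,\qquad E(x)=-2\pi ix+O(x^2)\ ,\qquad
\frac{E(x+ib)}{E(x)}=\frac{\sinh\pi b(x+\frac{iQ}2)}{\sinh\pi bx}\ .
\end{align}

For $x,y\in\BR^N$ put
\begin{align}
d\mu(x)=\frac{d^Nx}{N!}\prod_{i<j}\Delta(x_i-x_j)\ ,\quad
K(x,y)=\prod_{i,j}D(x_i-y_j)\ ,\quad D[x]=\prod_iD(x_i)\ .
\end{align}
Localization gives \cite{NY,LM,N}
\begin{align}\label{MM}
Z=\int d\mu(x)\,K(x,x)D[x]^M\ ,\qquad
\langle W\rangle_n=\frac1Z\int d\mu(x)\,K(x,x)D[x]^M\sum_ie^{2\pi bx_i}\ .
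\end{align}
Since $\Delta D^2$ is bounded and tends to one at infinity, the second integral converges if and only if $b<\kappa$.
From now on $M\ge4$, so that $b<Q\le\kappa$.

\subsection{Mirror matrix model}\label{ss:mirror}

We use the wave functions $\Psi_x(p)$ of the hyperbolic Ruijsenaars system \cite{HR}, with periods $(b,b^{-1})$ and coupling $Q/2$.
The following facts are proved in \cite{BDKK}.
The function $\Psi_x(p)=\Psi_p(x)$ is the kernel of a unitary operator on the symmetric functions in $L^2(d\mu)$, and
\begin{gather}
\int d\mu(q)\,K(p,q)\Psi_x(q)=D[x]\,\Psi_x(p)\ ,\qquad
\int d\mu(p)\,D[p]\,|\Psi_x(p)|^2=K(x,x)\ ,\label{Baxter}\\
\sum_i\prod_{j\ne i}\frac{\sinh\pi b(p_i-p_j+\frac{iQ}2)}{\sinh\pi b(p_i-p_j)}\,
\Psi_x(p_1,\dots,p_i+ib,\dots,p_N)=\sum_je^{-2\pi bx_j}\,\Psi_x(p)\ .\label{Macd}
\end{gather}
We need \eqref{Macd} only for small $b$.

The function $K(p,\cdot)$ lies in $L^2(d\mu)$ and is holomorphic in $p$ for $|\Im p_i|<\alpha$.
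By Parseval's identity, the composition of $r\ge2$ kernels $K$ is
\begin{align}\label{Kr}
K_r(p,q)=\int d\mu(x)\,D[x]^r\,\Psi_x(p)\overline{\Psi_x(q)}
\end{align}
for such $p$ and real $q$.
Together with \eqref{Baxter}, this rewrites $Z$ as a necklace with nodes $a\in\mathbb Z_M$ and one flavor, which we place at node $2$:
\begin{align}\label{neck}
Z=\int D[p^{(2)}]\prod_{a\in\mathbb Z_M}d\mu(p^{(a)})\,K(p^{(a)},p^{(a+1)})\ .
\end{align}
The integrand is positive. We write $\langle\cdot\rangle$ for averages in it.

If $F_p$ is the counting function of the points $p_i$, then for increasingly ordered $p$ and $q$
\begin{align*}
\sum_{i,j}|p_i-q_j|-\sum_{i<j}\big(|p_i-p_j|+|q_i-q_j|\big)=\int(F_p-F_q)^2\ \ge\ \sum_i|p_i-q_i|\ .
\end{align*}
Since $\Delta(x)\le e^{2\theta|x|}$ and $D(x)=O(e^{-\theta|x|})$, the integrand of \eqref{neck} is at most
\begin{align}\label{conf}
\exp\Big(O(N^2)-\frac\theta M\sum_{a,i}|p^{(a)}_i|\Big)\ .
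\end{align}
Jensen's inequality on the unit cube gives $Z\ge e^{-O(N^2)}$. Hence
\begin{align}\label{far}
\mathrm{Prob}\big(\max|p_i^{(a)}|>R\big)\le e^{O(N^2)-\theta R/2M}\ .
\end{align}

Next we split one eigenvalue of node $0$ into two points $z_\pm$.
Let $p$ denote the other $N-1$ eigenvalues of that node.
Define $\CR(z_+,z_-)$ by making three replacements in \eqref{neck}:
\begin{gather*}
K(p^{(0)},p^{(1)})\to K\big((z_+,p),p^{(1)}\big)\ ,\qquad
K(p^{(-1)},p^{(0)})\to K\big(p^{(-1)},(z_-,p)\big)\ ,\\
d\mu(p^{(0)})\to d\mu(p)\prod_{j=1}^{N-1}E(z_+-p_j)E(p_j-z_-)\ .
\end{gather*}
This function continues holomorphically to $|\Im z_\pm|<2\alpha$.
To see it, translate all contours of the nodes $\pm1$ to the heights $\frac12\Im z_\pm$.
These two nodes are not adjacent because $M\ge4$, so every argument of $D$ in the kernels $K$ stays within $|\Im x|<\alpha$.
The bound \eqref{conf} persists when $z_+-z_-$ is bounded.
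By Cauchy's theorem,
\begin{align}\label{Phi}
\Phi(y)=\frac1Z\int_\BR dw\,\CR(w+iy_+,w-iy_-)\ ,\qquad |\Re y_\pm|<2\alpha\ ,
\end{align}
depends only on $y=y_++y_-$. It is holomorphic for $|\Re y|<Q$.

We claim that for all $N$ and all $b>0$
\begin{align}\label{WPhi}
\langle W\rangle_n=\Phi(b)\ .
\end{align}
First let $b<\alpha/2$, and take $y_+=b$, $y_-=0$ with real contours.
By \eqref{E}, $Z\Phi(b)$ is obtained by applying the operator in \eqref{Macd} to the first argument of $K_2(p,q)$, and integrating against $D[q]K_{M-2}(q,p)\,d\mu(p)\,d\mu(q)$.
The function $D[x]\sum_je^{-2\pi bx_j}$ is bounded, so \eqref{Kr} and Parseval's identity turn the $p$ integral into
\begin{align*}
\int d\mu(x)\,D[x]^M\,|\Psi_x(q)|^2\sum_je^{-2\pi bx_j}\ .
\end{align*}
The $q$ integral is given by \eqref{Baxter}, and $x\to-x$ yields \eqref{WPhi}.
For general $b$ take $y_\pm=b/2$, with the nodes $\pm1$ at the heights $\pm b/4$.
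The integrals on both sides of \eqref{WPhi} then converge uniformly in a complex neighborhood of any $b>0$.
Both sides are therefore real analytic in $b$, and the identity holds for all $b>0$.

\subsection{Large-$N$ limit}\label{ss:largeN}

Let $\nu_a=\sum_i\delta_{p_i^{(a)}}$, and write $(f,g)=\sum_a\int f_ag_a$ for the bilinear pairing.
The two-body potentials in \eqref{neck} are $V_{aa}=-\log\Delta$ and $V_{a,a\pm1}=\ell$.
The external potential is $U=\ell\,e_2$, where $e_a$ are the unit vectors and $\one=\sum_ae_a$.
We set
\begin{align}
\phi=V*\nu\ ,\qquad h=\phi+U\ .
\end{align}
With $\hat f(t)=\int f(x)e^{-itx}dx$, one has $\hat V_{aa}=2\pi J\cosh\alpha t$ and $\hat V_{a,a\pm1}=-\pi J$.
The inverse matrix is
\begin{align}\label{A}
A_{a,a+d}(t)=\frac{\cosh\left(\frac\kappa2-d\alpha\right)t}{2\pi J(t)\sinh\alpha t\,\sinh\frac{\kappa t}2}\ ,\qquad 0\le d\le M\ .
\end{align}
It is smooth and even.
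At large $t$ it equals $|t|/2\pi$ times the identity, up to terms that decay exponentially with all their derivatives.
All entries of $A(0)$ equal
\begin{align}
a_0=\frac1{4\pi M\alpha^3}=\theta C\ .
\end{align}
We also write $A$ for the corresponding convolution operator, so that $A\phi=\nu$.

Let $\CP$ be the space of Schwartz vectors $k=(k_a)$ whose integrals $s(k)=\int k_a$ do not depend on $a$.
Let $\CP_0$ be the subspace with $s=0$.
We call elements of $\CP$ probes.
They describe linear statistics as follows.
If $g'$ is Schwartz and $\sum_ag_a$ vanishes at $\pm\infty$, then
\begin{align}\label{probe}
k=Ag\in\CP\ ,\qquad s(k)=a_0\int\sum_ag_a\ ,\qquad (g,\nu)=(k,\phi)\ .
\end{align}
The last equality holds because $g-V*k$ is a constant vector with zero sum, and all nodes have the same rank.
Conversely, $V*k$ is such a function $g$ for each probe $k$.

We say that $k$ is located at $w$ if $k(\cdot+w)$ lies in a bounded subset of $\CP$ that does not depend on $N$ or $w$.
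All estimates are uniform on each such subset.
For real $k$, let $\langle\cdot\rangle_k$ be the normalized average with the extra weight $e^{(k,\phi)}$.
This weight is a bounded one-body potential, so \eqref{far} remains true.
In this subsection the measure may be any $\langle\cdot\rangle_k$, with $k$ located anywhere.
We call an event overwhelming if its probability is $1-O(N^{-\infty})$.

Fix a smooth even $\chi\ge0$ of unit integral, supported in $[-1,1]$, and put
\begin{align}
\chi_w=\chi(\cdot-w)\ ,\qquad\rho(w)=\int\chi_w\,d\nu_2\ ,\qquad \lambda=(\log N)^2\ ,\qquad m=\sqrt{N/C}\ .
\end{align}

\paragraph{The potential is locally flat.}
We show that on an overwhelming event there are numbers $\bar h_a(w)$ such that, for all $a$ and all real $w$,
\begin{align}\label{flat}
\int_{w-1}^{w+1}|h_a(x)-\bar h_a(w)|\,dx=O(\lambda)\ .
\end{align}
The proof rests on convexity.
The function $v=-\log\Delta$ is convex on each half-line.
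The function $\ell$ is convex as well.
Indeed, the Fourier transform of $\ell''$ is $\pi$ times the product of $t/\sinh\frac{\omega t}2$ and $\sinh\alpha t/\sinh\frac t{2\omega}$, and both are transforms of positive measures because $\alpha\le1/2\omega$.
Thus $h_a$ is convex in every gap between eigenvalues of node $a$.

Fix a node, drop its label, and call its eigenvalues $x_1<\dots<x_N$.
Put $h_i=h-v(\cdot-x_i)$ and $H_i=h_i(x_i)$.
Before ordering, the density of one eigenvalue given all the others is proportional to $e^{-h_i}$, up to a bounded factor.
The probability that this eigenvalue lies in $[-N^3,N^3]$ and violates
\begin{align}\label{good}
\int_\BR e^{H_i-h_i(x)}dx\le e^\lambda
\end{align}
is therefore $O(N^3e^{-\lambda})$.
By \eqref{far}, on an overwhelming event all eigenvalues of all nodes lie in $[-N^3,N^3]$ and obey \eqref{good}.
Write $u_+=\max(u,0)$. Since $u_+\le\lambda+e^{u-\lambda}$, we get the lower bound
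\begin{align}\label{low}
\int_{|x-x_i|\le5}(H_i-h(x))_+\,dx=O(\lambda)\ .
\end{align}

For the upper bound let $d(x)$ be the distance from $x$ to the nearest $x_i$.
In a gap $[x_i,x_{i+1}]$ of length at most $2$, the convex function $h-v(\cdot-x_i)-v(\cdot-x_{i+1})$ is bounded by its endpoint values. This gives
\begin{align}\label{up1}
h(x)\le\max(H_i,H_{i+1})+O(1)+4(-\log d(x))_+\ .
\end{align}
In a longer gap with left endpoint $x_i$, \eqref{good} provides a point of $[x_i+\frac12,x_i+1]$ at which $h_i\ge H_i-\lambda-1$.
By convexity $h'\ge-O(\lambda)$ from $x_i+1$ to the end of the gap.
A right endpoint gives the opposite bound in the same way.
At an infinite end we use instead that the limiting slope of $h$ is at most $\theta$ in modulus.
Thus $h'=O(\lambda)$ wherever $d\ge1$.
By convexity of $h_i$, in a long gap we then have
\begin{align}\label{up2}
h(x)\le H_i+O(\lambda)+2(-\log d(x))_+\ ,
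\end{align}
if $x_i$ is the nearest eigenvalue and $d(x)\le3$.

If $d\ge1$ on $[w-1,w+1]$, the slope bound proves \eqref{flat}.
Otherwise let $\bar h(w)$ be the largest $H_i$ with $|x_i-w|\le4$.
The integral of $(-\log d)_+$ over the window is $O(\log N)$, so \eqref{low}--\eqref{up2} prove \eqref{flat}.

Overlapping windows give $\bar h_a(w+1)-\bar h_a(w)=O(\lambda)$, and $U$ is Lipschitz.
So $\phi$ is close to a constant vector near $w$.
The sum of its components is fixed by $\rho(w)=(A\chi_we_2,\phi)$. For every $w$ we obtain
\begin{align}\label{local}
\phi=\frac{\rho(w)}{Ma_0}\one+\phi_\perp+r\ ,\qquad \int\frac{|r(x)|\,dx}{(1+|x-w|)^3}=O(\lambda)\ .
\end{align}
Here $\phi_\perp$ is a constant vector with zero sum, which pairs to zero with every probe.
It follows that $\int\chi_w\,d\nu_a=\rho(w)+O(\lambda)$ for all $a$, and that $\rho'=O(\lambda)$.
Since $\rho\ge0$ and $\int\rho=N$, any unit interval contains $O(\sqrt{N\lambda})$ eigenvalues.

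\paragraph{Loop equations.}
Consider vector fields $\xi_a=\zeta+\eta_a$ with $\zeta'$ and $\eta_a$ Schwartz, and let $X_\xi=\sum_{a,i}\xi_a(p_i^{(a)})\,\partial/\partial p_i^{(a)}$.
Integration by parts gives $\langle T_\xi F\rangle=\langle X_\xi F\rangle$, where
\begin{align}\label{T}
\begin{aligned}
T_\xi&=\frac12\sum_{a,a'}\iint\big(\xi_a(x)-\xi_{a'}(x')\big)V'_{aa'}(x-x')\,d\nu_a(x)\,d\nu_{a'}(x')+(\xi U',\nu)\\
&=(\phi,\Sigma_\xi\phi)+(\xi U',\nu)\ ,\qquad \Sigma_\xi=\tfrac12(A\xi\partial-\partial\xi A)\ .
\end{aligned}
\end{align}
The diagonal of the double integral is included by continuity, and it supplies the Jacobian $-\sum\xi_a'(p_i^{(a)})$.
For smooth $\nu$ the double integral term is $(\xi\phi',A\phi)$, which gives the second line.
The general case follows by mollifying $\nu$.

The kernel of $\Sigma_\xi$ is a Schwartz function, and a probe in each variable.
To check this, note that in Fourier space it is
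\begin{align}\label{Sig}
\tfrac i2\big[\,t\,\hat\xi\,A(t')+t'A(t)\,\hat\xi\,\big]\ ,\qquad \hat\xi=\mathrm{diag}\,\hat\xi_a(-t-t')\ .
\end{align}
Away from the direction $t'=-t$ the factor $\hat\xi$ decays.
Near that direction the leading term $t|t'|+t'|t|$ vanishes.
The pole of $\hat\zeta$ at $t+t'=0$ cancels because $A$ is even.
At $t=0$ all rows are equal, and at $t'=0$ all columns are equal.

For $\xi_a=\zeta$ we can write
\begin{align}\label{P}
(\phi,\Sigma_\zeta\phi)=-\int\zeta'\,P[\phi]\ ,\qquad P[\phi]'=\phi'\cdot A\phi\ .
\end{align}
The pressure $P$ is the translation invariant quadratic expression with symbol
\begin{align}\label{Psym}
\frac{tA(t')+t'A(t)}{2(t+t')}=\frac12A(0)+\frac14A''(0)\,tt'+(\text{order four})\ .
\end{align}

\paragraph{The density.}
Take $\xi_a=\zeta$ with $\zeta'=\chi_w$ and $\zeta(-\infty)=0$, for $w\ge0$.
Put $\tilde T=T_\zeta-X_\zeta(k,\phi)$, so that $\langle\tilde TF\rangle_k=\langle X_\zeta F\rangle_k$.
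For any $\epsilon>0$, equations \eqref{local} and \eqref{P} give, on an overwhelming event,
\begin{align}
\tilde T=-\frac{\rho(w)^2}{2a_0}+\theta\int_w^\infty\rho+O(N^{1/2+\epsilon})\ .
\end{align}
The choice $F=\tilde T^{2j-1}$ and H\"older's inequality give $\|\tilde T\|_{2j}^2\le(2j-1)\|X_\zeta\tilde T\|_j$.
Now $X_\zeta\tilde T$ consists of $(\phi,\Sigma_{\zeta\zeta'}\phi)$, bounded one-body sums, and a double sum with kernel $\frac12(\zeta(x)-\zeta(x'))^2V''(x-x')$.
This kernel is bounded and decays exponentially away from $x=x'=w$.
So $X_\zeta\tilde T$ is $O(N\lambda)$ on an overwhelming event, and it is always $O(N^2)$.
Markov's inequality gives $\tilde T=O(N^{1/2+\epsilon})$ with overwhelming probability.

Apply this to all integers $0\le w\le N^3+2$ and use $\rho'=O(\lambda)$.
Simultaneously for all $w\ge0$ we find
\begin{align}\label{hydro}
\rho(w)^2=2\theta a_0\int_w^\infty\rho+O(N^{1/2+\epsilon})\ ,
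\end{align}
and the reflected equation holds for $w\le0$.
Their sum at $w=0$ gives $\rho(0)=a_0m+O(N^\epsilon)$.
For $w\le N^{1/8}$ we insert $\int_0^w\rho=w\rho(0)+O(\lambda w^2)$ in \eqref{hydro}.
For larger $w$ we use that the integral in \eqref{hydro} decreases. The result is
\begin{align}\label{profile}
\begin{aligned}
\rho(w)/a_0&=m-\theta|w|+O(N^\epsilon)\ ,&&|w|\le N^{1/8}\ ,\\
\rho(w)/a_0&\le m-\theta N^{1/8}+O(N^\epsilon)\ ,&&|w|\ge N^{1/8}\ .
\end{aligned}
\end{align}
Finally, $\log\langle e^{(k,\phi)}\rangle=\int_0^1du\,\langle(k,\phi)\rangle_{uk}$, and $(k,\phi)$ is always $O(N)$.
For a real probe located at any $w$, \eqref{local} and \eqref{profile} thus imply
\begin{align}\label{tail}
\log\big\langle e^{(k,\phi)}\big\rangle\le s(k)_+\big(m-\theta\min(|w|,N^{1/8})\big)+O(N^\epsilon)\ .
\end{align}

\subsection{All orders in $1/N$}\label{ss:all}

Define
\begin{align}
\CA(s)=\frac{\Ai[C^{-1/3}(N-B-s)]}{\Ai[C^{-1/3}(N-B)]}\ .
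\end{align}
The Airy asymptotics give $e^{-ms}\CA(s)\to1$ on compact sets of complex $s$.
We now prove that for a complex probe $k$ located at $|w|\le N^{1/8}$, with $s=s(k)$,
\begin{align}\label{gauss}
G[k]\equiv e^{-\frac12(k,V*k)-ms}\big\langle e^{(k,h)}\big\rangle=e^{-ms}\CA(s)+O(N^{-\infty})\ .
\end{align}

Put $\phi_k=\frac mM\one-U+V*k$ and $\delta=\phi-\phi_k$.
The derivative $G'(f)$ in the direction of a probe $f$ inserts $(f,\delta)$ in the average.
The second derivative $G''(\Sigma)$, contracted with a kernel $\Sigma$, inserts $(\delta,\Sigma\delta)-\tr\,\Sigma V$.
The loop equation for $F=e^{(k,h)}$ says that the insertion of
\begin{align}\label{ins}
(\phi,\Sigma_\xi\phi)-(\xi\phi_k',\nu)
\end{align}
gives zero. We use it for two kinds of $\xi$.

\paragraph{Decaying vector fields.}
For Schwartz $\xi$, \eqref{ins} equals $(\delta,\Sigma_\xi\delta)-((\xi A\phi_k)',\delta)$.
Here $A\phi_k=a_0m\one-AU+k$.
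By \eqref{Sig} and cyclicity of the trace, $\tr\,\Sigma_\xi V=0$. Therefore
\begin{align}\label{loop1}
a_0m\,G'(\xi')=G''(\Sigma_\xi)+G'\big((\xi(AU-k))'\big)\ .
\end{align}
Every element of $\CP_0$ is of the form $\xi'$.
If $\xi'$ and $k$ are located at $w$, the argument of the last term is $N^{1/8}$ times an element of $\CP_0$ located at $w$.

\paragraph{A step.}
Let $k$ be located at $0$, and let $\xi_a=\zeta$ with $\zeta'=2\chi$ and $\zeta(\pm\infty)=\pm1$.
Since $\int d\nu_2=N$, \eqref{ins} equals
\begin{align}
\Lambda(\phi)=\theta N+(\phi,\Sigma_\zeta\phi)-(\zeta\phi_k'+\theta e_2,A\phi)\ .
\end{align}
The vector $\zeta\phi_k'+\theta e_2$ is Schwartz, so the coefficients of this quadratic polynomial are probes.
Writing $\Lambda'$ for its gradient at $\phi_k$, we have
\begin{align}\label{loop2}
\big(\Lambda(\phi_k)+\tr\,\Sigma_\zeta V\big)G+G'(\Lambda')+G''(\Sigma_\zeta)=0\ .
\end{align}

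We evaluate $\Lambda$ on $\varphi=\frac uM\one-U+V*k$ for any number $u$.
By \eqref{P},
\begin{align*}
\Lambda(\varphi)=\theta N-\lim_{R\to\infty}\Big(P[\varphi](R)+P[\varphi](-R)+\theta\int_{-R}^R(A\varphi)_2\Big)\ .
\end{align*}
Near $\pm R$ the function $\varphi$ is linear up to rapidly decaying terms.
Up to such terms, \eqref{Psym} and \eqref{probe} give
\begin{align*}
P[\varphi](\pm R)&=\tfrac12a_0(u-\theta R)^2-\tfrac12a_2\theta^2\ ,\\
\int_{-R}^R(A\varphi)_2&=a_0(2uR-\theta R^2-\ell_0)+s+2\theta a_2\ .
\end{align*}
The two constants follow by expanding \eqref{A} and \eqref{ell} at $t=0$:
\begin{align*}
a_2=\tfrac12A_{22}''(0)=\frac{a_0}{12}\big((M^2+4)\alpha^2-1\big)\ ,\qquad
\ell_0=\int(\ell-\theta|x|)\,dx=\theta\Big(\alpha^2-\frac16\Big)\ .
\end{align*}
At $t'=-t$ the symbol \eqref{Psym} is $\frac12(A-tA')$.
Using $\det\hat V=4(\pi J)^M\sinh^2\frac{\kappa t}2$ and $\int_\BR(\beta t\coth\beta t-\beta|t|)\,dt=\pi^2/6\beta$, we find
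\begin{align*}
-\tr\,\Sigma_\zeta V=\int_\BR\frac{dt}{2\pi}\big(M+t\,\partial_t\log\det\hat V\big)
=\frac\pi{12}\Big(\frac M\alpha-8M\alpha+\frac4\kappa\Big)\ .
\end{align*}
The terms in $R$ cancel, and we are left with
\begin{align}\label{poly}
\Lambda(\varphi)+\tr\,\Sigma_\zeta V=\theta\,(N-B-s-Cu^2)\ ,
\end{align}
where
\begin{align}
B=\theta a_2-a_0\ell_0-\frac{\tr\,\Sigma_\zeta V}\theta=-\frac{7M}{24}-\frac1{3M}+\frac{M^2+5}{24M\alpha^2}\ .
\end{align}
This is the value in \eqref{BC}.
Expanding \eqref{poly} at $u=m$ shows that the coefficient of $G$ in \eqref{loop2} is $-\theta(B+s)$, that $s(\Lambda')=-2\theta Cm$, and that $(s\otimes s)(\Sigma_\zeta)=-\theta C$.
Note also that $\Lambda'/m$ is a probe located at $0$.

\paragraph{Solution.}
We first show that $G$ is bounded.
Let $k$ be real and located at $w$.
By \eqref{local} and \eqref{profile}, $G'/G$ and $G''/G$ are $O(N^\epsilon)$ on probes and kernels located at $w$.
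Then \eqref{loop1} gives $G'(f)/G=O(N^{-3/8+\epsilon})$ for $f\in\CP_0$.
For $w=0$, \eqref{loop2} extends this bound to all $f\in\CP$, because $s(\Lambda'/m)$ is a nonzero constant.
We join $0$ to $k$ by first scaling up a probe at the origin and then translating it to $w$.
The velocity of a translation lies in $\CP_0$.
Integrating along this path gives $\log G[k]=O(N^{-1/4+\epsilon})$.
Taking absolute values, $G=O(1)$ for complex probes too.

Next we show by induction that $G'(f)=O(N^{-3j/8})$ for $f\in\CP_0$ and every $j\ge0$, when $f$ and $k$ are located at the same $w$.
Since $G$ is entire, the case $j=0$ is Cauchy's estimate.
Assume the bound for some $j$, on all bounded sets.
Cauchy's estimate gives the same bound for $G''(f_1\otimes f_2)$ whenever one factor lies in $\CP_0$.
For Schwartz $\xi$ the kernel \eqref{Sig} vanishes at $t=t'=0$.
Expand it in Hermite functions and project on $\CP=\CP_0\oplus\mathbb C\,\chi\one$.
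This writes $\Sigma_\xi$ as an absolutely summable combination of such products, with factors in a bounded set.
The right side of \eqref{loop1} is thus $O(N^{1/8-3j/8})$, and dividing by $m$ completes the induction.

Integrating along translations and straight lines, we obtain $G[k]=\gamma(s)+O(N^{-\infty})$ with $\gamma(s)=G[s\chi\one]$.
Cauchy's estimate allows us to differentiate this relation.
Equation \eqref{loop2} becomes
\begin{align}
C\gamma''+2Cm\,\gamma'+(B+s)\gamma=O(N^{-\infty})\ ,\qquad\gamma(0)=1\ .
\end{align}
The function $e^{-ms}\CA(s)$ solves this equation exactly.
Its difference $\tilde\gamma$ from $\gamma$ is entire, bounded on compact sets uniformly in $N$, and zero at $s=0$.
It obeys
\begin{align*}
\tilde\gamma'=-\frac{C\tilde\gamma''+(B+s)\tilde\gamma}{2Cm}+O(N^{-\infty})\ .
\end{align*}
By Cauchy's estimate, any power bound on $\tilde\gamma$ that holds on all compact sets improves by a factor $N^{-1/2}$.
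Hence $\tilde\gamma=O(N^{-\infty})$, which proves \eqref{gauss}.

\subsection{Wilson loop}\label{ss:W}

We evaluate $\Phi(y)$ for small $y$, where no poles are crossed.
We then bound it in the whole strip $0<\Re y<Q$, and continue the result to $y=b$.

\paragraph{Small $y$.}
Fix a small $\beta>0$, and let $y$ range over a closed interval in $(0,\beta)$.
Set $y_+=y$ and $y_-=0$ in \eqref{Phi}, and consider
\begin{align}
Y(z)=\prod_{j=1}^N\frac{E(z+iy-p_j^{(0)})}{E(z-p_j^{(0)})}\,\frac{D(z+iy-p_j^{(1)})}{D(z-p_j^{(1)})}\ .
\end{align}
This function tends to one exponentially as $\Re z\to\pm\infty$.
Its only poles in $|\Im z|\le\beta$ are the points $p_i^{(0)}$.
The sum of the residues has average $\Phi(y)E(iy)/E'(0)$. By \eqref{E},
\begin{align}\label{contour}
\Phi(y)=\frac1{E(iy)}\Big(\int_{\BR+i\beta}-\int_{\BR-i\beta}\Big)dz\,\langle Y(z)-1\rangle\ .
\end{align}

On each line $\log Y$ is a linear statistic of the form \eqref{probe}, with a probe located at $\Re z$.
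On the upper line \eqref{ell} gives $\hat g=\pi J\,e^{-itz}(e^{yt}-1)(e_1-e^{-\alpha t}e_0)$.
Identifying node $0$ with node $M$, the solution of $\hat V\hat k=\hat g$ is
\begin{align}\label{k}
\hat k_a(t)=e^{-itz}\,\frac{(e^{yt}-1)\,e^{-a\alpha t}}{1-e^{-\kappa t}}\ ,\qquad a=1,\dots,M\ ,
\end{align}
so $s=y/\kappa$.
In passing to the lower line we cross the cut of $\log\frac{x+iy}x$.
The integral of this logarithm changes from $\pi y$ to $-\pi y$, so there $s=y/\kappa-2\pi a_0y$.

The region $|\Re z|>N^4$ is negligible by \eqref{far}, since $|Y-1|\le e^{O(N)}$ and it decays exponentially beyond the outermost eigenvalue.
By \eqref{tail}, the rest of the lower line contributes $e^{my/\kappa}O(N^{-\infty})$, and so does the upper line outside $|\Re z|\le N^{1/8}$.
On the remaining segment we use \eqref{gauss}. Thus
\begin{align}\label{small}
e^{-my/\kappa}\big[\Phi(y)-c(y)\CA(y/\kappa)\big]=O(N^{-\infty})\ ,\qquad
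c(y)=\frac{e^{\frac12(k,V*k)}}{E(iy)}\int_{\BR+i\beta}dz\,e^{-(k,U)}\ .
\end{align}

From \eqref{ell} and \eqref{k} we have
\begin{align*}
-\log E(iy)&=\fp dt\,J\cosh(y-\alpha)t\ ,\\
\tfrac12(k,V*k)&=-2\int_0^\infty dt\,J\,\sinh^2\frac{yt}2\,\frac{\sinh(\frac\kappa2-\alpha)t}{\sinh\frac{\kappa t}2}\ .
\end{align*}
We add these, and move the contour so that $x=z+i(\frac{\kappa+y}2-2\alpha)$ is real. The result is
\begin{align}\label{cy}
\begin{aligned}
c(y)={}&\exp\,\fp dt\,J\left[\cosh\alpha t-2\sinh\alpha t\,\frac{\sinh\frac{yt}2\,\sinh\frac{(\kappa-y)t}2}{\sinh\frac{\kappa t}2}\right]\\
&\times\int_\BR dx\,\exp\,\fp dt\,J\,\frac{\sinh\frac{yt}2}{\sinh\frac{\kappa t}2}\,\cos xt\ .
\end{aligned}
\end{align}
The last integrand decays as $e^{-\theta y|x|/\kappa}$.
So \eqref{cy} is holomorphic for $0<\Re y<\kappa$.

\paragraph{A bound for all $y$.}
We show that on each compact subset of $0<\Re y<Q$
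\begin{align}\label{bound}
|\Phi(y)|\le N^{O(1)}\,e^{m\,\Re y/\kappa}\ .
\end{align}
Choose $y_\pm$ with real parts $\eta_\pm\in(0,2\alpha)$ that avoid $\alpha+\omega\mathbb Z$.
The choice can be made locally uniformly in $y$.

Lower the contours of node $1$ from the height $\eta_+/2$ to the real axis, one variable at a time.
The only poles crossed are $z_+-i(\alpha+j\omega)$, at the heights $\eta'=\eta_+-\alpha-j\omega>0$.
Once one eigenvalue is frozen at such a pole, the zeros of $\Delta$ on $i\omega\mathbb Z$ cancel these poles for all the others.
We treat node $-1$ in the same way.
Then $\CR$ is a sum of a bounded number of terms with bounded coefficients.
In each term the nodes in a set $I$, with $0\in I\subset\{0,1,-1\}$, have $N-1$ real eigenvalues, and the other nodes have $N$.
Let $\nu'$ describe these real eigenvalues.
The modulus of the integrand is their positive Boltzmann weight times $e^{(f,\nu')}$.
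The smooth function $f$ collects their interactions with $z_\pm$ and with the frozen eigenvalues.

We now restore the missing eigenvalues. Jensen's inequality gives, for $a\in I$,
\begin{align*}
1\le e^{\int\chi_w\,(V*\nu')_a}\int dx\,\chi_w(x)\,e^{-(V*\nu')_a(x)}\ .
\end{align*}
The last factor is the weight of an additional eigenvalue near $w$.
The interactions among the added eigenvalues are bounded, and none of them belongs to node $2$.
Hence each term of $\CR/Z$ is at most
\begin{align}\label{term}
O(N^3)\,\big\langle e^{(g,\nu)}\,1_{\{\max|p|\ge|w|-1\}}\big\rangle\ ,\qquad g=f+\sum_{a\in I}V*(\chi_we_a)\ .
\end{align}
The linear growth of $f$ cancels in $g$, which is of the form \eqref{probe} with a real probe located at $w$.

To find its value of $s$, we use for $|\eta|<2\alpha$
\begin{align}
L(\eta)\equiv\int_\BR dx\,\log\left|\frac{D(x)}{D(x+i\eta)}\right|=-\theta\eta^2+2\pi\sum_{j\ge0}(|\eta|-\alpha-j\omega)_+\ .
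\end{align}
This follows by differentiating twice in $\eta$, since $\log|D|$ is harmonic away from the poles.
Recall that $\Delta(x)=1/[D(x+i\alpha)D(x-i\alpha)]$.
The point $z_+$, together with half of the eigenvalue restored at node $0$, contributes to $\int\sum_ag_a$ the amount
\begin{align}\label{contrib}
L(\eta_+-\alpha)-L(\alpha)-L(\eta_+)=2\theta\alpha\,\eta_+-2\pi\sum_{j\ge0}(\eta_+-\alpha-j\omega)_+\ .
\end{align}
An eigenvalue frozen at the height $\eta'$, together with the one restored at its node, adds
\begin{align*}
L(\eta'+\alpha)+L(\eta'-\alpha)-2L(\alpha)-2L(\eta')=2\pi\sum_{j\ge0}(\eta'-j\omega)_+\ .
\end{align*}
Since $\eta'\le\eta_+-\alpha$, this does not exceed the sum subtracted in \eqref{contrib}.
The same holds on the side of $z_-$. Therefore
\begin{align}
s\le2\theta\alpha\,a_0\,(\eta_++\eta_-)=\Re y/\kappa\ .
\end{align}
We bound \eqref{term} by \eqref{gauss} for $|w|\le N^{1/8}$, by \eqref{tail} up to $|w|=N^4$, and by \eqref{far} beyond.
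Integration over $w$ proves \eqref{bound}.

\paragraph{Continuation to $y=b$.}
The left side of the first equation in \eqref{small} is holomorphic for $0<\Re y<Q$.
By \eqref{bound} it is $O(N^{d_0})$, for some fixed $d_0$, on a rectangle whose interior contains both $y=b$ and our interval of small $y$.
On that interval it is $O(N^{-d})$ for every $d$.
Apply the two-constants theorem \cite{Ran} to the rectangle slit along the interval.
It gives the bound $O(N^{d_0(1-\varpi)-d\varpi})$, where $\varpi>0$ is the harmonic measure of the slit.
Since $d$ is arbitrary, \eqref{small} holds uniformly in a complex neighborhood of $y=b$.

It remains to compute $c(b)$.
Put $t_1=t/2b$, $t_2=bt/2$, $t_3=\kappa t/2$ and $\tilde S(z)=S_2(z|b^{-1},\kappa)$.
At $y=b$ the first integrand in \eqref{cy} is
\begin{align*}
\frac{\coth t_2-\coth t_1}{2t}+\frac{\sinh(t_3-t_1)+\sinh(t_1+2t_2-t_3)-2\sinh(t_2-t_3)}{2t\,\sinh t_1\sinh t_3}\ .
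\end{align*}
The first term is a Frullani integral and gives $\log b$.
By \eqref{S2}, the second gives $\log[\tilde S(\kappa)\tilde S(Q)/\tilde S(Q/2)^2]$, where $\tilde S(\kappa)=(b\kappa)^{-1/2}$.
With $\omega_0=\frac12(b^{-1}+\kappa)$, the second line of \eqref{cy} becomes
\begin{align*}
\int_\BR\frac{dx}{\tilde S(\omega_0-\alpha+ix)\,\tilde S(\omega_0-\alpha-ix)}
=\sqrt{\frac\kappa b}\;\frac{\tilde S(2\alpha)}{\tilde S(\alpha)^2}\ .
\end{align*}
This is the standard Fourier integral of the double sine function, that is, the one-particle Baxter relation of \cite{BDKK} with periods $(b^{-1},\kappa)$ and coupling $2\alpha$.
Multiplying the factors, we find
\begin{align}\label{cb}
c(b)=\frac{\tilde S(Q)}{\tilde S(Q/2)\,\tilde S(Q/4)^2}\ .
\end{align}
Rescaling all arguments by $b$ turns this into the positive number $c_n$ of \eqref{cn}.
Since $\sigma=b/\kappa$, equations \eqref{WPhi} and \eqref{small} prove \eqref{main}.

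\subsection{The entropy}

At large $N$ the Airy ratio behaves as
\begin{align}\label{logW}
\log\CA(\sigma)=\frac{\pi(n+1)}2\sqrt{\frac{2N}{N_f}}\left(1-\frac{2B+\sigma}{4N}\right)+O(N^{-1})\ .
\end{align}
Equations \eqref{SW} and \eqref{main} determine every order of the entropy. The first three terms are
\begin{align}\label{Sres}
\begin{aligned}
S_{W,n}={}&\frac\pi2\sqrt{\frac{2N}{N_f}}+\frac{n\log c_1-\log c_n}{n-1}\\
&+\frac\pi{96}\sqrt{\frac2{N_f^3N}}\left(7N_f^2+8-\frac{8(N_f^2+5)\,n}{n+1}\right)+O(N^{-1})\ .
\end{aligned}
\end{align}

The limit $n\to1$ may be taken term by term.
At fixed $y$, both $\Phi(y)$ and $c(y)\CA(y/\kappa)$ are smooth in $b$ and invariant under $b\to1/b$.
The total derivative along $y=b$ at $b=1$ is therefore just the derivative in $y$.
That derivative is controlled by \eqref{small} and Cauchy's estimate.

The prefactor is elementary at some values of $n$, for example
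\begin{align}
c_1=\frac1{4\sin\frac{2\pi}{N_f}}\ ,\qquad
c_3=\frac1{4N_f\sin\frac{2\pi}{N_f}\,\sin\frac{3\pi}{N_f}}\ .
\end{align}
The limit $S_2(z|1,\Omega)\sim\sqrt{2\pi}\,(2\pi/\Omega)^{1/2-z}/\Gamma(z)$ as $\Omega\to\infty$ gives, at large $N_f$,
\begin{align}\label{string}
c_n\sim\frac{N_f(n+1)}{16\pi^2}\,\frac{\Gamma\!\left(\frac{n+1}2\right)\Gamma\!\left(\frac{n+1}4\right)^2}{\Gamma(n+1)}\ .
\end{align}

The $N^0$ term of \eqref{Sres} would be independent of $n$ only if $\log c_n$ were an affine function of $n$.
At fixed $N_f$ the expression \eqref{cn} is analytic for $n>-1$, and the same limit of $S_2$ shows that it diverges as $1/(n+1)$ at $n=-1$.
So for every $N_f\ge4$ the entropy depends on $n$ already at order $N^0$.

\section{Membrane in the charged topological AdS black hole}\label{ss:grav}

\subsection{Classical action}

We first recall the leading holographic result.
The supersymmetric black hole dual to the branched sphere has the metric \cite{N,HRZ}
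\begin{align}
ds^2=\frac{f(r)}{g^2}d\tau^2+\frac{dr^2}{f(r)}+r^2ds^2(H^2)\ ,\qquad f(r)=g^2r^2-\Big(1-\frac qr\Big)^2\ .
\end{align}
Here $\tau$ has period $2\pi n$, and regularity puts the horizon at $r_H=(n+1)/2gn$.
For the ADHM theory the internal space is $S^7/\mathbb Z_{N_f}$.
The loop is an M2-brane that wraps the $(\tau,r)$ disk at the center of $H^2$ and a circle in the internal space.

After the boundary length is subtracted, the area of the disk is $-2\pi nr_H/g=-\pi(n+1)/g^2$.
The action is thus $(n+1)/2$ times its value on the round sphere \cite{N,FS,HM}:
\begin{align}
-I_{\rm M2}=\frac{\pi(n+1)}2\sqrt{\frac{2N}{N_f}}\ .
\end{align}
This agrees with the first term of \eqref{logW}.

\subsection{Quantum corrections}

The integral representation of the Airy function puts \eqref{main} in the form
\begin{align}
\langle W\rangle_n\simeq\frac{\int d\mu\;e^{\frac C3\mu^3+(B-N)\mu}\;c_n\,e^{\sigma\mu}}{\int d\mu\;e^{\frac C3\mu^3+(B-N)\mu}}\ ,
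\end{align}
where $\mu$ is now the chemical potential conjugate to $N$.
It has been proposed that the semiclassical expansion of a membrane computes observables at fixed $\mu$ \cite{GvM}.
The insertion $c_ne^{\sigma\mu}$ contains no corrections in powers of $1/\mu$.
With that proposal, our result predicts that the membrane in the black hole is one-loop exact at every $n$, as it is expected to be on the round sphere \cite{GvM,BKTM}, and that its one-loop determinant is $c_n$.
Equation \eqref{string} is the corresponding prediction for the type IIA string.

The form of \eqref{cb} supports this reading. The reflection formula gives
\begin{align}
c_n=\prod_{j=1}^4\frac1{S_2(\Delta_j|b^{-1},\kappa)}\ ,\qquad
\Delta_j=\Big(\frac Q4,\frac Q4,\frac Q2,\kappa-b\Big)\ ,\qquad\sum_j\Delta_j=b^{-1}+\kappa\ .
\end{align}
This has the form of the determinant of four chiral multiplets, the field content of a single M2-brane.
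The periods $b^{-1}$ and $\kappa$ are the magnitudes of the weights with which the supersymmetric Killing vector rotates the disk and the internal circle.
We have not derived this determinant from the fluctuations of the membrane, and doing so would test the black hole dual beyond the classical approximation.

\begin{thebibliography}{99}
\small
\bibitem{NY} T.~Nishioka and I.~Yaakov, \emph{Supersymmetric R\'enyi entropy}, arXiv:1306.2958.
\bibitem{LM} A.~Lewkowycz and J.~Maldacena, \emph{Exact results for the entanglement entropy and the energy radiated by a quark}, arXiv:1312.5682.
\bibitem{N} T.~Nishioka, \emph{The gravity dual of supersymmetric R\'enyi entropy}, arXiv:1401.6764.
\bibitem{HRZ} X.~Huang, S.-J.~Rey and Y.~Zhou, \emph{Three-dimensional SCFT on conic space as hologram of charged topological black hole}, arXiv:1401.5421.
\bibitem{MP} M.~Mari\~no and P.~Putrov, \emph{ABJM theory as a Fermi gas}, arXiv:1110.4066.
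\bibitem{KMSS} A.~Klemm, M.~Mari\~no, M.~Schiereck and M.~Soroush, \emph{ABJM Wilson loops in the Fermi gas approach}, arXiv:1207.0611.
\bibitem{GT} S.~Giombi and A.~A.~Tseytlin, \emph{Wilson loops at large $N$ and the quantum M2 brane}, arXiv:2303.15207.
\bibitem{GN} F.~F.~Gautason and A.~Nix, \emph{Universal holographic Wilson loops in 3d SCFTs}, arXiv:2511.04596.
\bibitem{BKTM} M.~Beccaria, S.~A.~Kurlyand, A.~A.~Tseytlin and J.~van Muiden, \emph{M2 brane in AdS$_4\times S^7/\mathbb Z_k$: 2-loop correction to $\frac12$-BPS Wilson loop vs localization in ABJM theory}, arXiv:2609.14497.
\bibitem{Airy} N.~Bobev, P.-J.~De Smet, J.~Hong, V.~Reys and X.~Zhang, \emph{An Airy tale at large $N$}, arXiv:2502.04606.
\bibitem{Hat} Y.~Hatsuda, \emph{ABJM on ellipsoid and topological strings}, arXiv:1601.02728.
\bibitem{BGGPS} P.~Benetti Genolini, F.~Gaar, J.~P.~Gauntlett, J.~Park and J.~Sparks, \emph{Localizing the M-theory path integral}, arXiv:2609.31829.
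\bibitem{FS} D.~Farquet and J.~Sparks, \emph{Wilson loops on three-manifolds and their M2-brane duals}, arXiv:1406.2493.
\bibitem{HM} K.~Hristov and P.~Vicente Marto, \emph{Probe branes from equivariant volumes}, arXiv:2611.33445.
\bibitem{Thull} C.~Thull, \emph{Dualities and loops on squashed $S^3$}, arXiv:2212.06813.
\bibitem{AG} B.~Assel and J.~Gomis, \emph{Mirror symmetry and loop operators}, arXiv:1506.01718.
\bibitem{dB} J.~de Boer, K.~Hori, H.~Ooguri and Y.~Oz, \emph{Mirror symmetry in three-dimensional gauge theories, quivers and D-branes}, arXiv:hep-th/9611063.
\bibitem{Joh} K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math.\ J.\ {\bf 91} (1998) 151.
\bibitem{BG} G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, arXiv:1107.1167.
\bibitem{HR} M.~Halln\"as and S.~Ruijsenaars, \emph{Joint eigenfunctions for the relativistic Calogero--Moser Hamiltonians of hyperbolic type. I}, Int.\ Math.\ Res.\ Not.\ (2014) 4400.
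\bibitem{BDKK} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system II, III}, Ann.\ Henri Poincar\'e {\bf 25} (2024) 3259 and 3297, arXiv:2303.06382 and arXiv:2307.16817. The statements used here are collected in section 1 of part III.
\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995), section 4.3.
\bibitem{GvM} F.~F.~Gautason and J.~van Muiden, \emph{Ensembles in M-theory and holography}, arXiv:2505.21633.
\end{thebibliography}

\end{document}
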